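# Colour Coherence in the Tail of the In-Medium Energy Correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-point energy correlator of a jet in the quark-gluon plasma has been proposed as a probe of colour coherence, on the basis of fits to spectra computed in the semi-hard and single scattering approximations. We determine the imprint of coherence analytically in the full BDMPS-Z formalism, for any energy fraction, splitting channel, number of colours and density profile. At fixed angle and large energy $E$, all orders in opacity beyond the first sum to one term of order $1/E^2$ in the splitting spectrum. This term is a colour factor times an explicit linear functional of the antenna decoherence parameter. We prove that the remainder is $O(E^{-5/2+\epsilon})$ after smearing in angle. For a Yukawa collision rate we obtain the entire $1/E^2$ tail explicitly, and we construct angular filters that leave only its coherence term in suitably weighted correlators. The semi-hard approximation gives this tail the wrong power of $E$.

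## 1 Introduction

Jets produced in heavy-ion collisions at RHIC and the LHC carry information about the quark-gluon plasma (QGP) that they cross. A central question is when the plasma resolves two nearby partons as separate colour charges. For a medium of length $L$ and transport coefficient $\hat q$, this happens above the coherence angle $\theta_c=(\hat qL^3)^{-1/2}$.

Andres, Dominguez, Holguin, Marquet and Moult [1], extending [2], argued that the two-point energy correlator (EEC) is sensitive to this scale. They evaluated the BDMPS-Z formalism [3] in the semi-hard approximation [4], and also used the single scattering (GLV) spectrum [5]. They fitted power laws to the peak of the medium enhancement and found that the exponents change at $E\sim\hat qL^2$. This evidence is indirect, and its multiple scattering part assumes straight trajectories, large $N_c$ and a static brick.

The underlying two-particle spectrum [6] is now much better known. Numerical studies found large errors in the semi-hard approximation [7, 8]. Andres and Dominguez [9] solved the harmonic problem at large $N_c$ and introduced an improved semi-hard approximation, which they tested numerically. Leitão, Milhano and Soto-Ontoso [10] solved the full equations numerically at finite $N_c$. Analytic results with a realistic collision rate include the EEC at first order in opacity [11] and the high-momentum tail for soft gluons [12]. To our knowledge, none of these works identifies the term through which coherence enters the full spectrum, or bounds the rest.

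In this paper we do both at high energy. Let $F_{\rm med}$ be the medium modification of a splitting $a\to1+2$ with energy fraction $z$ and angle $\theta$. We show that, after smearing in angle,

$$
F_{\rm med}-F_{\rm GLV}=-\frac{C_1+C_2-C_a}{2N_c\,z(1-z)E^2}\;\mathcal D[\Delta_{\rm med}](\theta)+O(E^{-5/2+\epsilon}).
\tag{1.1}
$$

Here the $C$'s are Casimirs, $\Delta_{\rm med}$ is the antenna decoherence parameter [13], and $\mathcal D$ is the linear operation (3.13). At this power, colour decoherence is therefore the only effect of multiple scattering.

Section 2 defines the observable and the medium. Section 3 derives (1.1), and section 4 applies it to the EEC. We discuss its limitations in section 5 and conclude in section 6. Appendix A proves the error estimates and appendix B evaluates the Yukawa integrals.

## 2 Energy Correlators as a Probe of Colour Coherence

Write $\bar z=1-z$ and $\omega=z\bar zE$. The relative transverse momentum of the pair is $p=\omega\theta$, where $p$ and $\theta$ are two-dimensional vectors. At first order in a fixed coupling $\alpha_s$, the EEC with energy weight $m$ is [1]

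$$
\frac{d\Sigma^{(m)}}{d\theta}=\frac{\alpha_s}{\pi\theta}\int_0^1dz\,P(z)(z\bar z)^m\,[1+F_{\rm med}(z,\theta)],
$$

with $P$ the vacuum splitting function. Its relative modification is

$$
R_m(\theta)=\frac1{M_m}\int_0^1dz\,P(z)(z\bar z)^mF_{\rm med},\qquad M_m=\int_0^1dz\,P(z)(z\bar z)^m .
\tag{2.1}
$$

The medium has any bounded density $n(t)\ge0$ supported on $[0,L]$. As in [1], a gluon scatters at the rate $n(t)V(q)\,d^2q/(2\pi)^2$. We assume only that $V$ is isotropic and screened:

$$
0\le V(q)\le\frac{V_0}{(q^2+\mu^2)^2},\qquad \sigma(r)=\int_qV(q)\,(1-e^{iq\cdot r}),\qquad\int_q\equiv\int\frac{d^2q}{(2\pi)^2}.
\tag{2.2}
$$

The survival probability of colour coherence and the decoherence parameter are [13]

$$
S(t,\theta)=\exp\Big[-\int_0^tds\,n(s)\,\sigma(\theta s)\Big],\qquad\Delta_{\rm med}=1-S .
\tag{2.3}
$$

The mechanism behind (1.1) is simple. An energetic pair forms early and its members separate as $\theta t$. The kicks that they receive are correlated in proportion to the product of their colour charges, which decays like $S$. Decoherence thus changes the diffusion of the opening angle. The interplay of colour rotation and broadening has been studied for pairs in [14, 15], in the latter with a Lindblad equation. Our task is to extract it from the complete splitting, including formation and hard scatterings.

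We work at finite angular resolution. Let $h(\theta)$ be a smooth radial window of compact support that vanishes near $\theta=0$, and define

$$
\langle F\rangle_h=\int\frac{d^2\theta}{\theta^2}\,h(\theta)F(\theta).
$$

We set $\mu=1$ in all estimates. We write $F\simeq F'$ if, for every such $h$ and every $\epsilon>0$,

$$
|\langle F-F'\rangle_h|\le C\,\omega^{-5/2+\epsilon}\qquad(\omega\ge1).
\tag{2.4}
$$

The constant may depend on $h$, $\epsilon$, the channel and the medium, but not on $z$ or $\omega$.

## 3 Calculating the Splitting of an In-Medium Jet at High Energy

### 3.1 Multiple Scattering Framework at Finite $N_c$

Let $u$ be the separation of the daughters, conjugate to $p$, and let $H=p^2/2\omega$. Let $T_j$ be the colour generators of daughter $j$ divided by $\sqrt{N_c}$, so that $T_j^2=c_j\equiv C_j/N_c$. In the colour state of the parent,

$$
T_1\cdot T_2=-\frac\kappa2,\qquad\kappa=\frac{C_1+C_2-C_a}{N_c}.
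$$

Thus $\kappa=1$ for $q\to gq$ and $g\to gg$, while $\kappa=-1/N_c^2$ for $g\to q\bar q$.

Parton 1 has energy fraction $z$ and sits at $\bar zu$. Parton 2 sits at $-zu$. A scattering acts through

$$
J_q=T_1(e^{i\bar zq\cdot u}-1)+T_2(e^{-izq\cdot u}-1),\qquad\hat v(u)=\frac12\int_qV\,J_q^\dagger J_q ,
\tag{3.1}
$$

with the adjoint index summed in each bilinear. The subtractions remove the total charge $T_1+T_2$, which drops out of the evolution of any colour-singlet density matrix. On the colour state of the parent, $\hat v$ reduces to the usual three-body potential

$$
v(u)=(c_1-\tfrac\kappa2)\,\sigma(\bar zu)+(c_2-\tfrac\kappa2)\,\sigma(zu)+\tfrac\kappa2\,\sigma(u).
$$

The vacuum wave function is $\phi(p)=p/p^2$, or $\phi(u)=iu/(2\pi u^2)$, in the colour state of the parent. Inner products sum over its vector index and average over the parent colour. The BDMPS-Z spectrum can be written as

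$$
\partial_t\psi=-(iH+nv)\psi+iH\phi,
\tag{3.2}
$$

$$
\partial_t\rho=-i[H,\rho]+n\Big(\int_qVJ_q\rho J_q^\dagger-\{\hat v,\rho\}\Big)+|iH\phi\rangle\langle\psi|+|\psi\rangle\langle iH\phi|,
\tag{3.3}
$$

$$
\frac{1+F_{\rm med}}{p^2}=\Big[\rho(p,p)-2\,{\rm Re}\,\phi\cdot\psi+\phi^2\Big]_{t=L},
\tag{3.4}
$$

with $\psi(0)=\rho(0)=0$ and the colour trace understood. Solving (3.2) and (3.3) with their Green functions turns the three terms of (3.4) into the in-in, in-out and out-out contributions, eqs. (2.25)–(2.27) of [9]; see also [7, 10]. No further approximation has been made.

In vacuum the solution of (3.2) is

$$
\psi_0(t,p)=\phi(p)\big(1-e^{-ip^2t/2\omega}\big),\qquad\psi_0(t,u)=\phi(u)\,e^{i\omega u^2/2t}.
\tag{3.5}
$$

The source terms cancel in the equation for $\rho-|\psi\rangle\langle\psi|$. Let $\mathcal K$ be the propagator generated by $-iH-n\hat v$. Iteration gives $\psi(t)=\psi_0(t)-\int_0^tds\,n(s)\,\mathcal K(t,s)\,\hat v\,\psi_0(s)$ and

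$$
\rho(t)=\sum_{l\ge0}\int_{0<s_1<\dots<s_l<t}\ \prod_{i=1}^l ds_i\,n(s_i)\int_{q_i}V(q_i)\;|\Psi_l\rangle\langle\Psi_l| ,
\tag{3.6}
$$

where $\Psi_0=\psi(t)$ and $\Psi_l=\mathcal K(t,s_l)J_{q_l}\cdots\mathcal K(s_2,s_1)J_{q_1}\psi(s_1)$. Appendix A.1 shows that these series converge at any opacity.

### 3.2 An Exact Identity for the Smeared Spectrum

Put $f(p)=h(p/\omega)$. The $f$-weighted integral of (3.4), taken at time $t$, is

$$
\langle\psi-\phi|f|\psi-\phi\rangle+{\rm tr}\,f\,(\rho-|\psi\rangle\langle\psi|).
$$

It starts from the vacuum value. Since $f$ commutes with $H$ and $\partial_t(\psi-\phi)=-iH(\psi-\phi)-nv\psi$, differentiating and integrating back gives

$$
\langle F_{\rm med}\rangle_h=4\pi^2\int_0^Ldt\,n(t)\Big\{{\rm tr}[B\rho(t)]+2\,{\rm Re}\langle f\phi|v\psi(t)\rangle\Big\}.
\tag{3.7}
$$

Here $B=\int_qVJ_q^\dagger fJ_q-\{\hat v,f\}$. Inserting (3.1) and using the symmetry $q\to-q$, we find $B=B_0+T_1\cdot T_2\,X$ with

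$$
\begin{aligned}
B_0&=\sum_{j=1,2}c_j\int_qV\,[f(p+x_jq)-f(p)],\qquad x_1=\bar z,\quad x_2=z,\\
X&=\int_qV\,e^{iq\cdot u}\,[f(p+zq)+f(p+\bar zq)-f(p)-f(p+q)].
\end{aligned}
\tag{3.8}
$$

The GLV spectrum is (3.7) with $\psi=\psi_0$ and $\rho=|\psi_0\rangle\langle\psi_0|$.

The operators $B$ and $vf$ in (3.7) are already of order $\omega^{-2}$, up to logarithms. We therefore need $\rho$ and $\psi$ only at leading order in $1/\omega$. Straight trajectories are legitimate inside (3.7), although they are not accurate enough in (3.4).

### 3.3 Colour Evolution on Straight Lines

Consider two partons at separation $\theta s$ at time $s$. Let $\langle\Gamma\rangle$ be the expectation value of a colour-singlet matrix $\Gamma$, starting from the colour state of the parent. Appendices A.2 and A.3 prove that

$$
\begin{aligned}
{\rm tr}[B\rho(t)]&=\langle\psi_0|\,\langle1\rangle B_0+\langle T_1\cdot T_2\rangle X\,|\psi_0\rangle+O(\omega^{-5/2+\epsilon}),\\
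\langle f\phi|v\psi(t)\rangle&=\langle f\phi|v\phi\rangle+O(\omega^{-5/2+\epsilon}t^{-1/2}),
\end{aligned}
\tag{3.9}
$$

where the colour averages are evaluated at time $t$ and $\theta=u/t$.

These averages can be found exactly. They evolve with the scattering term of (3.3),

$$
\partial_s\langle\Gamma\rangle=-\frac n2\int_qV\,\big\langle[J_q^\dagger,[J_q,\Gamma]]\big\rangle .
$$

For a singlet, $[T_2^a,\Gamma]=-[T_1^a,\Gamma]$ and $[T_1^a+T_2^a,[T_1^a,\Gamma]]=0$. Hence

$$
[J_q^\dagger,[J_q,\Gamma]]=|e^{iq\cdot\theta s}-1|^2\,[T_1^a,[T_1^a,\Gamma]] .
$$

The double commutator on the right vanishes for $\Gamma=1$. For $\Gamma=T_1\cdot T_2$ it equals $\Gamma$, because $T_1$ transforms in the adjoint representation. Therefore

$$
\langle1\rangle=1,\qquad\langle T_1\cdot T_2\rangle=-\frac\kappa2\,S(t,\theta).
\tag{3.10}
$$

The full colour mixing problem has reduced to one adjoint dipole, in every channel and for every $N_c$.

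### 3.4 The Leading Power

Write $\sigma_{ij}=\partial_i\partial_j\sigma$. Appendix A.4 shows that

$$
\langle\psi_0|SX|\psi_0\rangle=\langle\phi|X|\phi\rangle-\frac{z\bar z}{4\pi^2\omega^2}\int\frac{d^2\theta}{\theta^2}\,S(t,\theta)\,\sigma_{ij}(\theta t)\,\partial_i\partial_jh+O(\omega^{-5/2+\epsilon}t^{-3/4}),
\tag{3.11}
$$

and that the same holds with $S$ replaced by 1. All errors in (3.9) and (3.11) are integrable in $t$. We collect the terms of (3.7) that do not contain $S$ into

$$
\langle F_{\rm hard}\rangle_h=4\pi^2\int_0^Ldt\,n(t)\Big\{\langle\psi_0|B_0|\psi_0\rangle-\frac\kappa2\langle\phi|X|\phi\rangle+2\langle f\phi|v\phi\rangle\Big\},
\tag{3.12}
$$

which is linear in the density. For a function $g(t,\theta)$ we define, with derivatives understood against $h$,

$$
\mathcal D[g](\theta)=\theta^2\frac{\partial^2}{\partial\theta_i\partial\theta_j}\Big[\frac1{\theta^2}\int_0^Ldt\,n(t)\,\sigma_{ij}(\theta t)\,g(t,\theta)\Big].
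\tag{3.13}
$$

Inserting (3.9)–(3.11) into (3.7) proves our main result.

**Theorem.** *For every medium of section 2, every channel and every $N_c$, uniformly in $z$,*

$$
F_{\rm med}\simeq F_{\rm hard}+\frac{\kappa z\bar z}{2\omega^2}\,\mathcal D[S],\qquad F_{\rm med}-F_{\rm GLV}\simeq-\frac{\kappa z\bar z}{2\omega^2}\,\mathcal D[\Delta_{\rm med}].
\tag{3.14}
$$

The function $\mathcal D[S]$ depends on the medium and the angle alone. It is the same for all $z$, $E$ and channels. Its coefficient vanishes for $q\to q\gamma$, where there is no colour correlation to lose, and has opposite signs for $g\to gg$ and $g\to q\bar q$.

## 4 Analytic Results

### 4.1 Yukawa Collision Rate

For $V=8\pi\mu^2/(q^2+\mu^2)^2$, appendix B gives

$$
F_{\rm hard}\simeq\frac{4\mu^2}{p^2}\int_0^Ldt\,n(t)\bigg\{\sum_{j=1,2}c_jx_j^2\Big[\ln\frac{p^4t}{2\omega x_j^2\mu^2}+\gamma_E-2\Big]+\frac{\kappa z\bar z}2\Big[\ln\frac{p^2}{\mu^2}-1\Big]\bigg\}.
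\tag{4.1}
$$

The dipole cross section is $\sigma=2[1-\mu rK_1(\mu r)]$. Splitting $\sigma_{ij}$ into radial and tangential parts, we obtain

$$
\begin{aligned}
\mathcal D[S]&=\theta\,\partial_\theta\Big[\partial_\theta\frac{Y_\parallel}\theta-\frac{Y_\perp}{\theta^2}\Big],\\
Y_\perp&=2\mu^2\int_0^Ldt\,nS\,K_0(\mu\theta t),\\
Y_\parallel&=2\mu^2\int_0^Ldt\,nS\,\big[K_0(\mu\theta t)-\mu\theta t\,K_1(\mu\theta t)\big].
\end{aligned}
\tag{4.2}
$$

Equations (3.14), (4.1) and (4.2) give the complete leading tail to all orders in opacity.

As a check, take a soft gluon ($z\to0$) in a brick of density $n_0$. The coherence term disappears and

$$
F_{\rm med}\simeq\frac{4n_0\mu^2L}{p^2}\Big[\ln\frac{p^4L}{2\omega\mu^2}+\gamma_E-3\Big].
$$

This agrees with the soft-gluon tail of [12], including the constant. The check also shows that the coherence term cannot be seen in the soft approximation.

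### 4.2 Scaling Properties for Different Energy Weights

To integrate over $z$ we use $P(z)\le C/(z\bar z)$ and the bound (2.4) for $\omega\ge1$. For $\omega\le1$, appendix A.1 gives

$$
|\langle F_{\rm med}\rangle_h|+|\langle F_{\rm GLV}\rangle_h|\le C(1+|\ln\omega|).
\tag{4.3}
$$

*Weights $m>2$.* The region $\omega\le1$ contributes $O(E^{-m+\epsilon})$ to the integrals of both $F_{\rm med}$ and its asymptotic form. The error from the other region is at most of order $\int_{1/E}^1dz\,z^{m-1}(zE)^{-5/2+\epsilon}$. For the Yukawa rate we thus have, after smearing,

$$
R_m(\theta)=\frac1{E^2}\bigg\{\frac{a+b\ln\theta}{\theta^2}+\frac{\kappa M_{m-1}}{2M_m}\,\mathcal D[S](\theta)\bigg\}+O\big(E^{-\min(m,5/2)+\epsilon}\big).
\tag{4.4}
$$

The coefficients $a$ and $b$ are the $z$ integrals of (4.1). Neither depends on $\theta$, and $a$ is linear in $\ln E$.

For a quark jet, $P=C_F(1+\bar z^2)/z$ and

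$$
M_1=\tfrac34C_F,\qquad M_2=\tfrac7{60}C_F,\qquad M_3=\tfrac{19}{840}C_F .
$$

The coefficient of $\mathcal D[S]$ for $m=3$ is therefore $49/19$.

With a fixed cut $z_c<z<1-z_c$, eq. (4.4) holds for every $m$, including $m=1$. The moments are then taken over the cut range and the error is $O(E^{-5/2+\epsilon})$.

*Weights $m=1,2$ without a cut.* Gluons with $\omega$ of order the medium scales now contribute too. Let $F_{\rm soft}(\omega,\theta)$ be the limit of $F_{\rm med}$ as $z\to0$ at fixed $\omega$. For a quark jet, after smearing,

$$
R_1=\frac8{3E}\int_0^\infty d\omega\,F_{\rm soft}+o(E^{-1}),
\tag{4.5}
$$

$$
R_2-R_2^{\rm GLV}=\frac1{E^2}\bigg\{-\frac{45}{14}\,\mathcal D[\Delta_{\rm med}]+\frac{120}7\int_0^\infty d\omega\,\omega\,\big(F_{\rm soft}-F_{\rm soft}^{\rm GLV}\big)\bigg\}+o(E^{-2}).
\tag{4.6}
$$

To derive (4.6), subtract the right-hand side of the second relation in (3.14) from $F_{\rm med}-F_{\rm GLV}$ in the region $\omega\ge1$. The subtracted piece integrates to the first term.

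The remainder is bounded by (2.4) and (4.3). For $z>1/4$ it contributes $O(E^{-5/2+\epsilon})$. For $z<1/4$, change variable to $\omega$ and use $zP(z)\to2C_F$ and dominated convergence. This gives the second term.

The same argument without a subtraction gives (4.5), since $\langle F_{\rm med}\rangle_h=O(\omega^{-2+\epsilon})$ by appendix A.2. Equation (4.5) is the familiar angular distribution of radiative energy loss [16].

### 4.3 Isolating Coherence

The hard term of (4.4) is annihilated by $(\theta\partial_\theta+2)^2$. Take any window $h_0$ and use the filter $h=(\theta\partial_\theta-2)^2h_0$. For $m>2$, or for any $m$ with a cut, integration by parts gives

$$
\lim_{E\to\infty}E^2\langle R_m\rangle_h=\frac{\kappa M_{m-1}}{2M_m}\,\big\langle\mathcal D[S]\big\rangle_h .
\tag{4.7}
$$

The filtered correlator measures a linear functional of the coherence survival probability. It requires neither a scan in $E$ nor knowledge of $a$ and $b$.

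The shape of this functional is simplest in the harmonic limit $n\sigma=\hat q(t)r^2/2$. Within our assumptions, this limit is reached by taking a compactly supported $V$, rescaling it to $\eta^{-4}V(q/\eta)$, and sending $\eta\to0$ after $E\to\infty$. Then

$$
\mathcal D[S]=\frac{(\theta\partial_\theta-2)^2\,Y}{\theta^2},\qquad Y(\theta)=\int_0^Ldt\,\hat q(t)\,e^{-\theta^2\tau(t)},\qquad\tau(t)=\frac12\int_0^tds\,s^2\hat q(s).
\tag{4.8}
$$

For a brick, $Y=\hat qL\,I(y)$ with $I(y)=\int_0^1ds\,e^{-ys^3}$ and $y=\theta^2/6\theta_c^2$. Using $3yI'=e^{-y}-I$ twice, we find

$$
\mathcal D[S]=\frac{4\hat qL}{\theta^2}\,G(y),\qquad G(y)=\frac{16}9\,I(y)-\Big(\frac79+\frac y3\Big)e^{-y}.
\tag{4.9}
$$

Its limits are

$$
G=1+\frac{y^2}{14}+O(y^3)\quad(y\to0),\qquad G\sim\frac{16}9\,\Gamma(4/3)\,y^{-1/3}\quad(y\to\infty).
$$

Thus $\theta^2\mathcal D[S]$ is flat for unresolved pairs, passes through a maximum, and then falls as $(\theta_c/\theta)^{2/3}$. The maximum lies at a fixed multiple of $\theta_c$, so its position scales exactly as $E^0L^{-3/2}\hat q^{-1/2}$. It is a different feature from the peak fitted in [1], which moves with $E$.

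Equation (4.8) can also be inverted. Two integrations in $\ln\theta$ give

$$
Y(\theta)=\theta^2\int_\theta^\infty\frac{d\theta'}{\theta'}\,\ln\frac{\theta'}\theta\;\mathcal D[S](\theta').
$$

If $\hat q>0$ on $(0,L)$, then $Y=2\int d\tau\,e^{-\theta^2\tau}/t(\tau)^2$. By uniqueness of the Laplace transform, the coherence term determines $t(\tau)$ and hence the whole profile $\hat q(t)$.

### 4.4 Comparison with the Semi-Hard Approximation

For $q\to gq$ in a brick, the semi-hard expression of [1] is

$$
F_{\rm SH}=2W^2\int_0^1d\tau\,\cos(W\tau)\,\Phi(\tau)-2W\int_0^1d\tau\,\sin(W\tau)\,\tilde C^{(3)}(\tau).
$$

Here $W=\omega\theta^2L/2$ and $\Phi=\tilde C^{(3)}(\tau)\int_0^{1-\tau}d\tau_L\,\tilde C^{(4)}(\tau_L,\tau)$, in the notation of that paper. After smearing, the large-$W$ behaviour is fixed by the endpoint $\tau=0$.

For the Yukawa rate, $\tilde C^{(3)}=1+O(\tau^3\ln\tau)$ and

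$$
\Phi=1-\tau+\tfrac14n_0\mu^2\theta^2L^3(2\bar z^2+z^2)\,\tau^2\ln\tau+O(\tau^2).
$$

The logarithm comes from the three dipoles in $\tilde C^{(4)}$. The colour transition term contains no $\tau^2\ln\tau$, because $\sigma''$ is integrable. The $W$-independent contributions cancel, the regular $\tau^2$ term does not contribute, and the cosine transform of $\tau^2\ln\tau$ is $\pi/W^3$. Hence

$$
F_{\rm SH}\sim\frac{\pi n_0\mu^2L^2(2\bar z^2+z^2)}{\omega}.
$$

This is a plateau in angle of order $1/E$. The full result falls with angle and is of order $\ln E/E^2$. At high energy the semi-hard approximation therefore overestimates the tail by an arbitrarily large factor, in line with the numerical findings of [7, 9].

## 5 Discussion

Our theorem is asymptotic in $\omega$ at fixed angle and fixed medium. It does not describe the region $\theta\sim(EL)^{-1/2}$ or the regime $E\ll\hat qL^2$, so it does not reproduce the peak exponents of [1].

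The constant in (2.4) comes from summing the opacity series and grows with the opacity. We expect the expansion to be useful when $\omega\gg\hat qL^2$, $\omega\theta^2L\gg1$ and $p^2\gg\hat qL$, but we have not proved uniformity over that range. Nor have we compared it numerically with [9, 10], for which it provides a benchmark. Kernels that are singular at $q=0$, such as the hard thermal loop rate, are not covered by (2.2).

As in [1], we keep one splitting and omit medium response. Further emissions cause energy loss, through which decoherence affects the EEC by a separate mechanism [17]. That effect may well be larger in data than the power correction found here. A phenomenological use of (4.7) would have to include it, together with the running coupling and the vacuum resummation.

## 6 Conclusions

We have derived the leading high-energy tail of an in-medium splitting to all orders in opacity, at finite $z$ and finite $N_c$, with a proven error bound. Beyond the first order in opacity, the tail depends on the medium through a single functional of the decoherence parameter. For a Yukawa rate, the remaining hard contribution has a fixed angular form and can be filtered out of the EEC. The connection between energy correlators and colour coherence, inferred in [1] from fits, thereby becomes an explicit formula of the full BDMPS-Z theory.

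## A Error Estimates

The symbol $\lesssim$ allows constants independent of $z$, $\omega$ and $t\le L$. The small number $\epsilon$ may change from line to line, and $\langle k\rangle=(1+k^2)^{1/2}$. From (2.2), $\int_qV\langle q\rangle^s<\infty$ for $s<2$, and $\sigma(r)\lesssim\min(1,|r|^{2-\epsilon})$.

### A.1 Convergence

Define $w(p)=\langle p/(1+\omega)\rangle^{-1/2}$ and $\|\Psi\|_w=\|w\Psi\|$. Free propagation $U(t)=e^{-iHt}$ preserves this norm. The operator $e^{ik\cdot u}$ increases it by at most a factor $C\langle k/(1+\omega)\rangle^{1/2}$. From (3.5),

$$
\|\psi_0(t)\|_w^2\lesssim1+|\ln\omega| .
$$

Expand $\mathcal K$ and $\psi$ in powers of $\hat v$ in (3.6). Every amplitude becomes a string

$$
U(t-s_l)\,a_l\cdots U(s_2-s_1)\,a_1\,\psi_0(s_1),
\tag{A.1}
$$

where each $a_i$ is $J_{q_i}$ or $\hat v$. We set $\langle q_i\rangle=1$ in the latter case. The norm of the string is at most $C^l\prod_i\langle q_i\rangle^{1/2}\sup_s\|\psi_0(s)\|_w$.

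Each momentum $q_i$ appears once in the amplitude and once in its conjugate, and $\int_qV\langle q\rangle$ is finite. Time ordering supplies a factor $1/(l_0!\,l_1!\,l_2!)$ for $l_0$ real scatterings and $l_1,l_2$ insertions of $\hat v$ on the two sides. The series for $w\rho w$ therefore converges in trace norm, uniformly in $z$, with sum $O(1+|\ln\omega|)$. The series for $\psi$ converges in the same way.

Since $|f|\lesssim w^2$ and $\|w^{-1}f\phi\|\lesssim1$, this proves (4.3). Every term is continuous in $z\in[0,1]$ at fixed $\omega$, so the soft limit used in section 4.2 exists. From now on $\omega\ge1$.

### A.2 Size of the Operators

For $Z=B_0$ or $X$ we have

$$
\|w^{-1}Zw^{-1}\|\lesssim\omega^{-2+\epsilon},\qquad\|w^{-1}vf\phi\|\lesssim\omega^{-2+\epsilon}.
\tag{A.2}
$$

To see this, split the $q$ integrals at $|q|=\omega$.

- For $|q|\le\omega$, the brackets in (3.8) are second differences of $f$, after symmetrising $B_0$ in $q$. They are $O(q^2/\omega^2)$ and are supported where $w\sim1$. Their integral is $O(\omega^{-2}(1+\ln\omega))$.
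- For $|q|>\omega$, each term connects momenta of size $O(|q|)$. The weights cost $O(|q|/\omega)$ and the integral is $O(\omega^{-2})$.

The same split applies to $vf\phi$, which is a sum of terms $\int_qV[(f\phi)(p)-(f\phi)(p+xq)]$ with $0\le x\le1$.

The operator $e^{-ik\cdot u}Ze^{ik\cdot u}-Z$ is $Z$ with $f$ replaced by $f(p+k)-f(p)$. For $|k|\le\omega$, this corresponds to a window with bounded support and $C^2$ norm $O(|k|/\omega)$. Hence

$$
\|w^{-1}(e^{-ik\cdot u}Ze^{ik\cdot u}-Z)\,w^{-1}\|\lesssim|k|\,\omega^{-3+\epsilon}.
\tag{A.3}
$$

### A.3 Proof of (3.9)

**Lemma.** *Let $a(u)=\int d\alpha(k)\,e^{ik\cdot u}$ be matrix valued, with $a(0)=0$, and let $[a]=\int|k|\,|d\alpha|$. For $0<s\le t\le L$,*

$$
\|U(t-s)\,a(u)\,\psi_0(s)-a(us/t)\,\psi_0(t)\|_w\lesssim[a]\,\omega^{-1/2+\epsilon}.
$$

*Proof.* It suffices to take $a=e^{ik\cdot u}-1$. With $k'=ks/t$, the difference is

$$
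D(p)=e^{-ip^2(t-s)/2\omega}\,[\psi_0(s,p-k)-\psi_0(s,p)]-[\psi_0(t,p-k')-\psi_0(t,p)].
$$

If $|k|\ge\sqrt\omega/4$, each term has norm $\lesssim\langle k/\omega\rangle^{1/2}\omega^\epsilon\lesssim|k|\,\omega^{-1/2+\epsilon}$.

Now let $|k|<\sqrt\omega/4$. On the disc $|p|\le\sqrt\omega$ we use $|\nabla_p\psi_0|\lesssim1/\omega$, which gives a norm $\lesssim|k|/\sqrt\omega$.

Outside the disc, insert (3.5). The two unshifted oscillating terms cancel. The two shifted ones have phases that differ by $k^2s(1-s/t)/2\omega$. All differences of $\phi$ are $O(|k|/p^2)$. Thus

$$
|D|\lesssim\frac{|k|}{p^2}+\frac{k^2}{\omega|p|},
$$

and the weighted norm is again $\lesssim|k|\,\omega^{-1/2+\epsilon}$. ∎

*Straightening the strings.* Apply the lemma to (A.1) one step at a time. At step $j$ it acts on $a_j(u)\cdots a_1(us_1/s_j)$. This product vanishes at $u=0$ and has $[\,\cdot\,]\le jC^j\prod_{i\le j}\langle q_i\rangle$. The string therefore differs from

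$$
a_l(us_l/t)\cdots a_1(us_1/t)\,\psi_0(t)
\tag{A.4}
$$

by at most $l^2C^l\omega^{-1/2+\epsilon}\prod_i\langle q_i\rangle$ in norm.

The conjugate amplitude adds a factor $\prod_i\langle q_i\rangle^{1/2}$, and $\int_qV\langle q\rangle^{3/2}$ is finite. We can thus sum as in A.1. Replacing all strings by (A.4) changes $w\rho w$ by $O(\omega^{-1/2+\epsilon})$ in trace norm. By (A.2), it changes ${\rm tr}[B\rho]$ by $O(\omega^{-5/2+\epsilon})$.

*The first line of (3.9).* We are left with terms $\langle b\psi_0|\Gamma Z|a\psi_0\rangle$, where $a(u)$ and $b(u)$ are products as in (A.4) and $\Gamma$ is $1$ or $T_1\cdot T_2$. Move $Z$ to the right of $a$. For Fourier modes $k$ of $a$ and $\bar k$ of $b$, the error is

$$
\big\langle e^{i(\bar k-k)\cdot u}\psi_0\big|\,e^{-ik\cdot u}Ze^{ik\cdot u}-Z\,\big|\psi_0\big\rangle=O\big((|k|+|\bar k|)\,\omega^{-3+\epsilon}\big).
$$

For $|k|+|\bar k|\le\omega$ this follows from (A.3). Otherwise it follows by applying (A.2) to the two terms separately. These errors sum over strings to $O(\omega^{-3+\epsilon})$.

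The sum of $b^\dagger(u)\,\Gamma\,a(u)$ over strings is the Dyson series for colour evolution along the line $us/t$. Its expectation value is $\langle\Gamma\rangle$, which proves the first line of (3.9).

*The second line.* The same argument gives

$$
\psi=e^{-\int_0^tds\,n(s)v(us/t)}\,\psi_0+O(\omega^{-1/2+\epsilon})
$$

in the weighted norm. By (A.2), the error contributes $O(\omega^{-5/2+\epsilon})$.

In position space, $f\phi=\omega\,\chi(\omega u)$ with $\chi$ a fixed Schwartz function. Since $v\ge0$, the factor $e^{-\int nv}e^{i\omega u^2/2t}$ differs from 1 by $O(|u|\sqrt{\omega/t})$. Replacing it by 1 costs at most

$$
C\int d^2u\;\omega\,|\chi(\omega u)|\,|u|^{2-\epsilon}\sqrt{\omega/t}\;\lesssim\;\omega^{-5/2+\epsilon}t^{-1/2}.
$$

This proves the second line. It also applies to $\psi=\psi_0$, as needed for $F_{\rm GLV}$.

### A.4 Proof of (3.11)

Write $h(\theta)=\int d^2\xi\,\hat h(\xi)\,e^{i\xi\cdot\theta}$ and $r=\xi/\omega$. The function $\hat h$ decays faster than any power. From (3.5) and (3.8),

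$$
\langle\psi_0|SX|\psi_0\rangle=\int d^2\xi\,\hat h\,e^{i\xi^2/2\omega t}\int d^2u\;S\,e^{i\xi\cdot u/t}\,\phi^*(u)\cdot\phi(u+r)\;\Xi ,
$$

where

$$
\begin{aligned}
\Xi&=\sigma(u+r)-\sigma(u+zr)-\sigma(u+\bar zr)+\sigma(u)\\
&=z\bar z\,r_ir_j\int_0^1d\alpha\int_0^1d\beta\;\sigma_{ij}\big(u+(\alpha z+\beta\bar z)r\big).
\end{aligned}
$$

The Fourier transform of $\sigma_{ij}$ is $q_iq_jV$. The Hausdorff–Young inequality therefore gives

$$
\|\sigma_{ij}\|_s<\infty\quad(2\le s<\infty),\qquad\|\sigma_{ij}(\cdot+r)-\sigma_{ij}\|_4\lesssim|r|^{1/2}.
$$

For $s>2$ and $1/s+1/s'=1$, scaling gives

$$
\big\|\,|\phi|\,|\phi(\cdot+r)|\,\big\|_{s'}=C|r|^{-2/s},\qquad\|\phi(\cdot+r)-\phi\|_{4/3}=C|r|^{1/2}.
$$

By Hölder's inequality with large $s$, the $u$ integral is absolutely bounded by $C|r|^{2-\epsilon}$. Since $|e^{i\xi^2/2\omega t}-1|\lesssim|\xi|/\sqrt{\omega t}$, dropping this phase costs $O(\omega^{-5/2+\epsilon}t^{-1/2})$.

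Next write $Se^{i\xi\cdot u/t}=1+g(u)$. The 1 gives $\langle\phi|X|\phi\rangle$. The rest obeys

$$
|g|\lesssim N\min(1,|u|^{3/4}),\qquad N=(1+|\xi|/t)^{3/4},
$$

so that $\|g\phi\|_6\lesssim N$ and $\|g|\phi|^2\|_{4/3}\lesssim N$. We make two replacements in the term containing $g$:

1. Replace $\phi(u+r)$ by $\phi(u)$. Hölder's inequality with exponents $(6,12,4/3)$ bounds the error by $CN|r|^{5/2}$.
2. Replace the argument of $\sigma_{ij}$ by $u$. The exponents $(4/3,4)$ give the same bound.

What remains is

$$
\frac{z\bar z}{\omega^2}\int d^2\xi\,\hat h\,\xi_i\xi_j\int d^2u\,|\phi|^2\sigma_{ij}\,g=-\frac{z\bar z}{\omega^2}\int\frac{d^2u}{4\pi^2u^2}\,\sigma_{ij}(u)\,\big[S\,(\partial_i\partial_jh)(u/t)-(\partial_i\partial_jh)(0)\big].
$$

The last term vanishes because $h$ is zero near the origin. Setting $u=\theta t$ proves (3.11). The proof is unchanged for $S=1$.

## B The Hard Term for the Yukawa Rate

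We express each term in the braces of (3.12) as $\int_pf(p)\,N_i(p)$, so that $F_{\rm hard}=p^2\int dt\,n\sum_iN_i$.

*The term with $B_0$.* From (3.5), $\langle\psi_0|e^{ir\cdot p}|\psi_0\rangle=-{\rm Ci}(\omega r^2/2t)/2\pi$. Hence

$$
\langle\psi_0|B_0|\psi_0\rangle=\frac1{2\pi}\sum_jc_j\int d^2\xi\,\hat h\;\sigma(x_jr)\,{\rm Ci}(\omega r^2/2t).
$$

We use the expansions

$$
\sigma(r)=-\tfrac12\mu^2r^2\ln\frac{r^2}{r_0^2}+O(|r|^3),\qquad{\rm Ci}(x)=\gamma_E+\ln x+O(x^{1/2}),
$$

with $r_0^2=4e^{1-2\gamma_E}/\mu^2$. Both bounds hold for all positive arguments, and the resulting error is $O(\omega^{-5/2+\epsilon}t^{-1/2})$.

Expanding the Fourier transform of $|r|^{2+2\delta}$ to second order in $\delta$ gives, for a quadratic polynomial $\Pi$ and $p\ne0$,

$$
\int d^2r\,e^{-ip\cdot r}\,r^2\,\Pi(\ln r^2)=\frac{16\pi}{p^4}\,\Pi'\Big(\ln\frac{4e^{2-2\gamma_E}}{p^2}\Big).
$$

Therefore

$$
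N_1=\frac{4\mu^2}{p^4}\sum_jc_jx_j^2\Big[\ln\frac{p^4t}{2\omega x_j^2\mu^2}+\gamma_E-3\Big].
$$

*The term with $X$.* Shifting momenta in (3.8) gives

$$
N_2=-\kappa\int_qV\,\big[\phi(p-\bar zq)\cdot\phi(p+zq)-\phi(p)\cdot\phi(p+q)\big].
$$

Put $s=q^2/p^2$, $z_>=\max(z,\bar z)$ and $z_<=\min(z,\bar z)$. In complex notation each $\phi$ expands as a geometric series. The azimuthal average of the bracket is then $A(s)/p^2$, with

$$
A(s)=\frac{\Theta(s<z_>^{-2})-\Theta(s>z_<^{-2})}{1+z\bar zs}-\Theta(s<1).
$$

With $\delta=\mu^2/p^2$, and up to $O(\delta\ln\delta)$ uniformly in $z$,

$$
\int_0^\infty\frac{A(s)\,ds}{(s+\delta)^2}=z\bar z\,(\ln z_>+\ln\delta+1)+(1-z_>^2)-(z_<^2+z\bar z\ln z_>)=z\bar z\,(\ln\delta+3).
$$

Since $\int_qV=(2\mu^2/p^2)\int ds\,(s+\delta)^{-2}$, we obtain

$$
N_2=\frac{2\kappa z\bar z\mu^2}{p^4}\Big[\ln\frac{p^2}{\mu^2}-3\Big].
$$

*The term with $v$.* The azimuthal average of $\phi(p+xq)$ is $\phi(p)\,\Theta(|p|>x|q|)$. The operator $\sigma(xu)$ therefore multiplies $\phi(p)$ by $2\mu^2x^2/(p^2+x^2\mu^2)$. Up to $O(p^{-6})$,

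$$
N_3=\frac{4\mu^2}{p^4}\,\big(c_1\bar z^2+c_2z^2+\kappa z\bar z\big).
$$

Adding $N_1$, $N_2$ and $N_3$ gives (4.1).
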